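\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem*{mainagain}{Theorem 2}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\mad}{\mathsf{mad}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\probLC}{\textsc{Longest Cycle}}
\newcommand{\probLCMAD}{\textsc{Longest Cycle Above MAD}}

\title{Longest Cycle above Erd\H{o}s--Gallai Bound: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a 1959 theorem of Erd\H{o}s and Gallai, a graph of maximum average degree
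$d\geq 2$ has a cycle on at least $d$ vertices. Fomin, Golovach, Sagunov, and
Simonov showed that a $2$-connected $n$-vertex graph can be tested for a cycle on
at least $d+k$ vertices in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time. Their proof rests on
the theory of Dirac decompositions. We give a short elementary proof of the same
result. Path rotations produce either the required cycle or an almost complete
balanced bipartite subgraph on $d-\Oh(k)$ vertices. Hashing this subgraph down to
$\Oh(k)$ vertices reduces the problem to the ordinary \probLC{} problem with
parameter $\Oh(k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph with many edges has a long cycle. The precise form of this statement goes
back to 1959.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
Let $\ell\geq 2$ be an integer. If no cycle of an $n$-vertex graph is longer than
$\ell$, then the graph has at most $\frac12\ell(n-1)$ edges.
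\end{theorem}

Write $\ad(G)=2|E(G)|/|V(G)|$ for the average degree of a graph $G$, and $\mad(G)$
for the largest average degree of a nonempty induced subgraph of $G$. If
$\mad(G)\geq2$, then Theorem~\ref{thm:EG}, applied to a densest subgraph,
guarantees a cycle of length at least $\mad(G)$. The following problem asks whether
this guarantee can be exceeded by $k$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\probLCMAD\\[3pt]
\begin{tabular}{@{}ll}
\emph{Input:} & An $n$-vertex graph $G$ and a nonnegative integer $k$.\\
\emph{Task:} & Determine whether some cycle of $G$ has at least $\mad(G)+k$ vertices.
\end{tabular}}}
\end{center}

The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS}]\label{thm:main}
On $2$-connected graphs, \probLCMAD{} admits an algorithm with running time
$2^{\Oh(k)}\cdot n^{\Oh(1)}$.
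\end{theorem}

As in~\cite{FGSS}, the algorithm is deterministic and outputs the cycle when there
is one. We refer to~\cite{FGSS} for the consequences for paths, average degree and
degeneracy, and for lower bounds concerning the connectivity assumption and the
dependence on $k$.

Our main tool is a stability version of Theorem~\ref{thm:EG} that needs no
connectivity assumption. For disjoint vertex sets $X$ and $Y$, let $\bar e(X,Y)$
be the number of nonadjacent pairs in $X\times Y$.

\begin{theorem}\label{thm:stab}
Given a graph $G$ with $d=\mad(G)>2$ and an integer $k\geq0$, one can find in
polynomial time either
\begin{itemize}
\item[(i)] a cycle of length at least $d+k$, or
\item[(ii)] disjoint sets $X,Y\subseteq V(G)$ with $|X|,|Y|\geq \frac d2-k$ and
$\bar e(X,Y)<k(d+k)$.
\end{itemize}
\end{theorem}

\medskip\noindent\textbf{Comparison with earlier work.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
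in~\cite{FGSS}. It passes to a $3$-connected subgraph by four reduction rules and a
theorem of Fan~\cite{Fan}, and then invokes the algorithmic structure theorem on
Dirac decompositions from~\cite{FGSSDirac}. The outcome is either an almost
complete graph or a dense unbalanced bipartite graph. Each of the two outcomes
needs its own covering lemma, rerouting lemma and dynamic programming algorithm.
The present proof uses none of these results. It works with a single dense
structure, and it imports only Menger's theorem and standard algorithms for densest
subgraphs, for \probLC{}, and for perfect hash families.

Several of our ideas are borrowed. The plan of finding a dense subgraph and
describing long cycles by a few segments attached to it is due to Fomin, Golovach,
Lokshtanov, Panolan, Saurabh, and Zehavi~\cite{FGLPSZ}, and it is also the plan
of~\cite{FGSS}. Rotations are due to P\'osa~\cite{Posa}. Counting the edges
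incident with the end-vertices of rotated paths is a known way to prove
Theorem~\ref{thm:EG}. In particular, the count behind~\eqref{eq:sum}
and~\eqref{eq:RZ} below appears in the work of Adak and Chandran~\cite{AC}.
Lemma~\ref{lem:closure} is a case of the closure method of Bondy and
Chv\'atal~\cite{BC}. Closures have been used both in stability theorems for long
cycles~\cite{FKV,MN} and in parameterized algorithms~\cite{JKN}.
Lemma~\ref{lem:cover} is an easy relative of known results on spanning cycles
through prescribed edges in bipartite graphs~\cite{ZW}, and our use of hashing is a
form of color coding~\cite{AYZ}. Our contribution consists of three steps:
rotating inside a closure to obtain Theorem~\ref{thm:stab}, handling both extremal
structures by one balanced pair of sets, and shrinking this pair to obtain
instances of \probLC.

\section{Overview of the proof}\label{sec:overview}

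Let $d=\mad(G)$. If $d=\Oh(k)$, then an algorithm for \probLC{} is already fast
enough, so suppose that $d$ is much larger than $k$.

\medskip\noindent\textbf{Finding a dense pair.}
We grow a path in a densest subgraph, rotating only its final part $W$, which has
fewer than $d+k$ vertices. If we can neither extend the path nor close a long
cycle, then the set $R$ of end-vertices found has all its neighbors in $W$. An edge
count shows that few edges are missing between $R$ and $W\setminus R$. The
rotations may also use the edges of a closure, and this leaves two possibilities:
both sets have about $d/2$ vertices, or $R$ is almost a clique on about $d$
vertices. In the second case we cut $R$ in half. Either way, we get two sets $A$
and $B$ of the same size $p=d/2-\Oh(k)$ with most edges between them present.

\medskip\noindent\textbf{Routing through the pair.}
Write the target length as $2p+t$, where $t=\Oh(k)$. We show that a cycle of at
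least this length exists if and only if there is a linear forest made of $\Oh(t)$
paths with ends in $A\cup B$ whose \emph{gain} is at least $t$. The gain is the
number of vertices collected outside $A\cup B$, minus the imbalance that the paths
create between $A$ and $B$.

\medskip\noindent\textbf{Shrinking the pair.}
This criterion does not mention $p$. We may therefore merge the vertices of $A$,
and those of $B$, into $\Oh(t)$ classes, provided that the ends of the paths stay
distinct. Some function in a perfect hash family achieves this. After the merging,
the target length is $\Oh(t)$.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected. The length of a path or cycle is its
number of edges. A \emph{linear forest} is a vertex-disjoint union of paths. A
\emph{block} is a maximal connected subgraph that has no cut-vertex of its own.

On an oriented path or cycle, $x^+$ denotes the successor of $x$. To \emph{switch}
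two vertex-disjoint edges $xx^+$ and $yy^+$ is to replace them by $xy$ and
$x^+y^+$. This reverses the part between the two edges. Hence it turns a cycle into
a cycle on the same vertices, and a path into a path on the same vertices with the
same ends.

We use Menger's theorem in the following form. If $T$ and $U$ are sets of at least
two vertices each in a $2$-connected graph, then there are two vertex-disjoint
paths, each meeting $T$ exactly in its first vertex and $U$ exactly in its last
vertex. One-vertex paths are allowed, and the paths can be found in polynomial
time. We also need three deterministic algorithms.

\begin{proposition}[\cite{Goldberg,GGT}]\label{prop:densest}
Given a graph $G$, an induced subgraph $H$ with $\ad(H)=\mad(G)$ can be computed in
polynomial time.
\end{proposition}

\begin{proposition}[\cite{FLPSZ}]\label{prop:LC}
\probLC, the problem of deciding whether an $n$-vertex graph has a cycle of length
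at least $\ell$, has an algorithm with running time
$2^{\Oh(\ell)}\cdot n^{\Oh(1)}$.
\end{proposition}

The cycle itself is obtained within the same bound by deleting edges as long as the
answer stays positive.

\begin{proposition}[\cite{NSS}]\label{prop:hash}
Given a set $T$ and an integer $q$ with $2\leq q\leq |T|$, one can construct in
$2^{\Oh(q)}\cdot |T|^{\Oh(1)}$ time a family of $2^{\Oh(q)}\log|T|$ functions
$T\to\{1,\ldots,q\}$ such that every set of at most $q$ elements of $T$ is mapped
injectively by one of them.
\end{proposition}

\section{Finding a Dense Pair}\label{sec:dense}

In this section we prove Theorem~\ref{thm:stab}. For a graph $F$, let $F^*$ be
obtained from $F$ by joining every two distinct nonadjacent vertices $x,y$ with
$\deg_F(x)+\deg_F(y)>|V(F)|$. We include the proof of the following classical fact,
since we need it to be algorithmic.

\begin{lemma}[\cite{BC}]\label{lem:closure}
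A Hamiltonian path of $F^*$ can be transformed in polynomial time into a
Hamiltonian path of $F$ with the same ends.
\end{lemma}

\begin{proof}
Let $m=|V(F)|$, and let $xx^+$ be an edge of the path that is not in $F$. Among the
other $m-2$ edges $yy^+$ of the path, at least $\deg_F(x)-1$ satisfy $xy\in E(F)$,
and at least $\deg_F(x^+)-1$ satisfy $x^+y^+\in E(F)$. These two numbers sum to at
least $m-1$, so some edge $yy^+$ satisfies both conditions. It is vertex-disjoint
from $xx^+$, because $xx^+\notin E(F)$. Switching the two edges decreases the
number of edges outside $F$, and we repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Proposition~\ref{prop:densest}, we find an induced subgraph $H$ with $\ad(H)=d$.
Deleting a set $R\subseteq V(H)$ leaves at most $\frac d2(|V(H)|-|R|)$ edges.
Therefore,
\begin{equation}\label{eq:incident}
\text{for every $R\subseteq V(H)$, at least $\tfrac d2|R|$ edges of $H$ have an end in $R$.}
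\end{equation}
In particular, all degrees in $H$ are at least $d/2$.

Let $\ell=\lceil d\rceil+k\geq3$. The algorithm maintains an oriented path $P$ in
$H$, initially a single edge, and works in rounds. In a round, let $Q$ be the
subpath on the last $\min\{|V(P)|,\ell-1\}$ vertices of $P$, and let $w$ be the
first vertex of $Q$. Put $W=V(Q)$ and $F=H[W]$. Note that $2\leq|W|<d+k$.

We compute a set $R\subseteq W$ and, for each $v\in R$, one Hamiltonian path $Q_v$
of $F^*$ from $w$ to $v$. Initially, $R$ consists of the last vertex of $Q$, and its
path is $Q$. Suppose that some $v\in R$ has a neighbor $u$ in $F^*$ whose successor
$u^+$ on $Q_v$ is not in $R$. Then we add $u^+$ to $R$, with the rotated path
$Q_v-uu^++uv$. We repeat this as long as possible. At the end, for each $v\in R$,
the successor map of $Q_v$ sends the neighbors of $v$ in $F^*$ injectively into
$R$. Thus
\begin{equation}\label{eq:rot}
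\deg_{F^*}(v)\leq |R|\qquad\text{for every }v\in R.
\end{equation}

Suppose that some $v\in R$ has a neighbor $u\in V(H)\setminus W$. By
Lemma~\ref{lem:closure}, we can replace the subpath $Q$ of $P$ by a Hamiltonian
path of $F$ from $w$ to $v$. If $u\notin V(P)$, we append $u$ and start a new round
with this longer path. If $u\in V(P)$, then $|W|=\ell-1$ and the edge $uv$ closes a
cycle containing $W\cup\{u\}$, which gives~(i).

Hence, after at most $n$ rounds, we either have~(i) or reach a round in which all
neighbors in $H$ of the vertices of $R$ lie in $W$. We show that this round
yields~(ii). Let $Z=W\setminus R$, $r=|R|$ and $z=|Z|$. For $u\in R$, write
$\deg(u)=\deg_H(u)=\deg_F(u)$, and let $\deg_Z(u)$ be the number of neighbors of
$u$ in $H$ that lie in $Z$. We have $d/2\leq\deg(u)\leq r$ by~\eqref{eq:rot}, and
$\deg_Z(u)\leq z$. The sum below counts every edge of $H$ with an end in $R$
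exactly twice, so~\eqref{eq:incident} gives
\begin{equation}\label{eq:sum}
\sum_{u\in R}\bigl(\deg(u)+\deg_Z(u)\bigr)\geq dr.
\end{equation}
Using $\deg(u)\leq r$, we obtain
\begin{equation}\label{eq:RZ}
\bar e(R,Z)=rz-\sum_{u\in R}\deg_Z(u)\leq rz-r(d-r)=r(|W|-d)<kr.
\end{equation}
In particular, $k\geq1$. Note also that $kr<k(d+k)$. By~\eqref{eq:sum}, there is
$v\in R$ with $\deg(v)+\deg_Z(v)\geq d$. We distinguish two cases.

\medskip\noindent\textbf{Case 1.} $\deg(v)+d/2\leq|W|$. Then
\[
z\geq \deg_Z(v)\geq d-\deg(v)\geq \tfrac32d-|W|>\tfrac d2-k.
\]
Since $r\geq d/2$, the sets $X=R$ and $Y=Z$ satisfy~(ii) by~\eqref{eq:RZ}.

\medskip\noindent\textbf{Case 2.} $\deg(v)+d/2>|W|$. Every vertex of $R$ has degree
at least $d/2$ in $F$, so $v$ is adjacent in $F^*$ to all other vertices of $R$.
Now~\eqref{eq:rot} gives $r-1+\deg_Z(v)\leq r$, that is, $\deg_Z(v)\leq1$. Hence
$r\geq\deg(v)\geq d-1$. It follows that $z=|W|-r<k+1$, and so $z\leq k$.
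By~\eqref{eq:sum} and $\deg_Z(u)\leq z$,
\[
\sum_{u\in R}\bigl(|W|-\deg(u)\bigr)\leq r|W|-r(d-z)=r(|W|-d+z)<2kr.
\]
The left side is at least twice the number of nonedges of $H[R]$, so there are
fewer than $kr$ such nonedges. We split $R$ as evenly as possible into $X$ and $Y$.
Both sets have size at least $(r-1)/2\geq d/2-1\geq d/2-k$, and~(ii) holds.
\end{proof}

Next we discard the vertices that have many nonneighbors on the other side.

\begin{definition}
A \emph{dense pair of order $p$} is a pair $(A,B)$ of disjoint vertex sets with
$|A|=|B|=p$ such that every vertex of either set has at most $p/4$ nonneighbors in
the other set.
\end{definition}

No condition is imposed on the edges inside $A$ or inside $B$.

\begin{corollary}\label{cor:pair}
Given a graph $G$ and an integer $k\geq0$ with $d=\mad(G)\geq600(k+1)$, one can
find in polynomial time either a cycle of length at least $d+k$, or a dense pair of
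order $p$ such that $\lceil d\rceil+k=2p+t$, where $1\leq t\leq21k$ and
$p\geq13t$.
\end{corollary}

\begin{proof}
Suppose that Theorem~\ref{thm:stab} returns sets $X$ and $Y$. Then $k\geq1$. Let
$p=\lceil d/2\rceil-10k$. Then $t=\lceil d\rceil+k-2p$ equals $21k-1$ or $21k$, and
$p\geq290k\geq13t$. Both $X$ and $Y$ have at least $p+9k$ vertices. Let $A$ consist
of $p$ vertices of $X$ with the fewest nonneighbors in $Y$, and choose
$B\subseteq Y$ symmetrically. At least $9k$ vertices of $X$ were discarded, so a
vertex of $A$ has at most $\bar e(X,Y)/(9k)<(d+k)/9$ nonneighbors in $Y$. This is
at most $p/4$, because $9p\geq\frac92d-90k\geq4(d+k)$. The same argument applies to
$B$.
\end{proof}

\section{Covering Vertices of a Dense Pair}\label{sec:cover}

Here we show how a few paths attached to a dense pair can be completed to a long
cycle. Let $(A,B)$ be a dense pair in a graph $G$, and let $T=A\cup B$.

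A \emph{segment} is a path with at least one edge whose ends are in $T$ and whose
internal vertices are not. For a segment $P$, let $i(P)$ be its number of internal
vertices. Its \emph{sign} $\sigma(P)$ is $1$ if both ends are in $A$, is $-1$ if
both ends are in $B$, and is $0$ otherwise. For a set $\cP$ of segments, we define
\[
\gain(\cP)=\sum_{P\in\cP}i(P)-\Bigl|\sum_{P\in\cP}\sigma(P)\Bigr|.
\]
A \emph{cross edge} is an edge between $A$ and $B$. It is a segment with
$i=\sigma=0$, so adding or removing cross edges does not change the gain.

\begin{definition}
For an integer $t\geq1$, a \emph{$t$-system} is a set of at most $3t$ pairwise
edge-disjoint segments whose union is a linear forest and whose gain is at least
$t$.
\end{definition}

If a cycle $C$ has at least two vertices in $T$, then these vertices cut it into
segments. We denote the set of these segments by $\cP(C)$.

\begin{observation}\label{obs:length}
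Let $C$ be a cycle with $a$ vertices in $A$ and $b$ vertices in $B$, where
$a+b\geq2$. Then $|V(C)|=2\max\{a,b\}+\gain(\cP(C))$.
\end{observation}

\begin{proof}
For a segment $P$, the number of its ends in $A$ minus the number of its ends in
$B$ is $2\sigma(P)$. Each vertex of $V(C)\cap T$ is an end of two segments of
$\cP(C)$, so the signs sum to $a-b$. Hence
$\gain(\cP(C))=|V(C)|-(a+b)-|a-b|=|V(C)|-2\max\{a,b\}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $t\geq1$, and let $(A,B)$ be a dense pair of order $p\geq13t$ in $G$. From a
$t$-system, one can construct in polynomial time a cycle of $G$ of length at least
$2p+t$.
\end{lemma}

\begin{proof}
Let $\cP$ be a $t$-system, and let $L$ be its union. Then $L$ is a nonempty linear
forest with at most $3t$ components and at most $6t$ vertices in $T$, and each
component has both ends in $T$.

We first work in the graph $\widehat G$ obtained from $G$ by adding all missing
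cross edges. Orient the components of $L$ and arrange them cyclically. Join the
last vertex of each component to the first vertex of the next by a path of cross
edges. This takes one unused vertex of $T$ if the two vertices are on the same
side, and two otherwise. At most $12t<p$ vertices of $T$ are used in total, so
unused vertices are always available on both sides. We obtain a cycle that contains
$L$ and whose other edges are cross edges. While there are vertices $a'\in A$ and
$b'\in B$ outside the cycle, we take an edge $ab\notin E(L)$ of the cycle, with
$a\in A$ and $b\in B$, and replace it by the path $ab'a'b$. The final cycle $C$
contains all of $A$ or all of $B$; by symmetry, assume that $A\subseteq V(C)$. As
$\cP(C)$ consists of $\cP$ and cross edges, Observation~\ref{obs:length} gives
$|V(C)|=2p+\gain(\cP)\geq2p+t$.

It remains to eliminate the edges of $C$ that are not in $G$. Take such an edge and
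orient $C$ so that it is $bb^+$, with $b\in B$ and $b^+\in A$. At least $p-6t>p/2$
vertices $x\in A$ lie outside $L$. For each of them, $xx^+$ is a cross edge outside
$L$, and so $x^+\in B$. At most $p/4$ of these vertices $x$ have $bx\notin E(G)$,
and at most $p/4$ have $b^+x^+\notin E(G)$. Thus $bx,b^+x^+\in E(G)$ for one of
them. The edges $bb^+$ and $xx^+$ are vertex-disjoint because $bb^+\notin E(G)$,
and we switch them. The new cycle has the same vertices, still consists of $L$ and
cross edges, and has fewer edges outside $G$. Repeating this step gives a cycle of
$G$.
\end{proof}

\section{Rerouting Long Cycles and Shrinking the Pair}\label{sec:reroute}

We now prove the converse of Lemma~\ref{lem:cover}. This is the step that needs
$2$-connectivity.

\begin{lemma}\label{lem:reroute}
Let $t\geq1$, and let $(A,B)$ be a dense pair of order $p\geq13t$ in a
$2$-connected graph $G$. From a cycle of length at least $2p+t$, one can construct
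a $t$-system in polynomial time.
\end{lemma}

\begin{proof}
Let $C$ be the cycle, and let $T=A\cup B$.

\medskip\noindent\textbf{Case 1.} $|V(C)\cap T|\leq2t$. Take two vertex-disjoint
paths from $T$ to $V(C)$ as in Menger's theorem, and join their last vertices by a
longer of the two arcs of $C$ between them. The resulting path has at least $p$
edges and both ends in $T$, and at most $2t$ of its internal vertices are in $T$.
So $T$ cuts it into $s\leq2t+1\leq3t$ segments. These have at least $p-s$ internal
vertices in total. Their gain is at least $p-2s\geq p-6t\geq t$, and hence they form
a $t$-system.

\medskip\noindent\textbf{Case 2.} $|V(C)\cap T|>2t$. Then $\cP(C)$ has more than
$2t$ segments, and its gain is at least $t$ by Observation~\ref{obs:length}. By
symmetry between $A$ and $B$, assume that its signs have a nonnegative sum. We
partition $\cP(C)$ into groups: each segment of sign $-1$ is paired with its own
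segment of sign $1$, and each remaining segment forms a group by itself. In every
group the signs have a nonnegative sum. Therefore, the gain of any union of groups
is the sum of their gains.

The gains of the groups are thus integers with sum at least $t$. We pick groups of
positive gain until their total gain is at least $t$. This takes at most $t$
groups, and so at most $2t$ segments. Some segment of $C$ is not picked, so the
union of the picked segments is a linear forest. Hence they form a $t$-system.
\end{proof}

The definition of a $t$-system does not involve the order of the pair. This allows
us to replace the pair by a much smaller one.

\begin{lemma}\label{lem:shrink}
Suppose that we are given a $2$-connected $n$-vertex graph $G$, an integer
$t\geq1$, and a dense pair $(A,B)$ of order $p\geq13t$. Then in
$2^{\Oh(t)}\cdot n^{\Oh(1)}$ time one can find a cycle of length at least $2p+t$ in
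$G$ or conclude that there is none.
\end{lemma}

\begin{proof}
Let $T=A\cup B$ and $q=13t$, and let $A'=\{a_1,\ldots,a_q\}$ and
$B'=\{b_1,\ldots,b_q\}$ be disjoint sets of new vertices. For each function
$h\colon T\to\{1,\ldots,q\}$ in the family of Proposition~\ref{prop:hash}, define
\[
\varphi_h(x)=
\begin{cases}
a_{h(x)}&\text{if }x\in A,\\
b_{h(x)}&\text{if }x\in B,\\
x&\text{if }x\in V(G)\setminus T.
\end{cases}
\]
Let $G_h$ be the graph on $(V(G)\setminus T)\cup A'\cup B'$ whose edges are all
pairs $a_ib_j$ and all pairs $\varphi_h(x)\varphi_h(y)$ with $xy\in E(G)$ and
$\varphi_h(x)\neq\varphi_h(y)$. The complete bipartite graph between $A'$ and $B'$
is $2$-connected; let $G'_h$ be the block of $G_h$ that contains it. Then $G'_h$ is
$2$-connected, has at most $n$ vertices, and has the dense pair $(A',B')$ of order
$q$. The algorithm applies Proposition~\ref{prop:LC} to every $G'_h$ and looks for
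a cycle of length at least $2q+t=27t$. This takes $2^{\Oh(t)}\cdot n^{\Oh(1)}$ time
in total.

Suppose that $G$ has a cycle of length at least $2p+t$. By
Lemma~\ref{lem:reroute}, it has a $t$-system. The system has at most $6t\leq q$
vertices in $T$, so some $h$ is injective on them. Then $\varphi_h$ maps the system
to a $t$-system for $(A',B')$ in $G_h$. Each of its segments joins two distinct
vertices of the block $G'_h$, and therefore lies in this block. By
Lemma~\ref{lem:cover}, $G'_h$ has a cycle of length at least $2q+t$.

Conversely, suppose that we find such a cycle in some $G'_h$.
Lemma~\ref{lem:reroute} turns it into a $t$-system $\cP'$ for $(A',B')$. We remove
from $\cP'$ the segments that are cross edges, which does not change the gain.
Every edge of the remaining segments is the image of an edge of $G$, and we choose
one such preimage for each. A vertex outside $A'\cup B'$ is its own unique
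preimage. Hence each segment of $\cP'$ lifts to a segment of $G$ with the same
internal vertices and the same sign. The lifted segments are edge-disjoint. Their
union is obtained from the union of $\cP'$ by splitting some vertices of degree two
into two vertices of degree one, so it is a linear forest. Thus they form a
$t$-system in $G$, and Lemma~\ref{lem:cover} produces a cycle of length at least
$2p+t$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

It remains to combine Corollary~\ref{cor:pair} with Lemma~\ref{lem:shrink}.

\begin{mainagain}
On $2$-connected graphs, \probLCMAD{} admits an algorithm with running time
$2^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{mainagain}

\begin{proof}
Compute $d=\mad(G)$ by Proposition~\ref{prop:densest}. Lengths are integers, so we
are looking for a cycle of length at least $\ell=\lceil d\rceil+k$. If
$d<600(k+1)$, then $\ell\leq601k+600$, and Proposition~\ref{prop:LC} solves the
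problem in the required time.

Otherwise we apply Corollary~\ref{cor:pair}. If it returns a cycle, we are done. If
not, it returns a dense pair of order $p$ with $\ell=2p+t$, $1\leq t\leq21k$ and
$p\geq13t$. Then Lemma~\ref{lem:shrink} finds a cycle of length at least $\ell$, or
shows that there is none, in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time.
\end{proof}

\end{document}
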